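\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Stochastic Transfers with Degenerate Noise:\\ The theorems of Mather, Brenier and Fathi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear transfers obtained by minimizing the action of a Tonelli Lagrangian of quadratic growth over controlled diffusions $dX=b\,dt+\sigma(X)\,dW$ on the torus, with no assumption on the rank of $\sigma$. Our main result is a {\it stochastic counterpart of Mather's graph theorem}. Along a minimizer, the momentum is a Lipschitz function of the position in probability, uniformly over all scales, and two minimizers driven by the same noise coincide if they meet at an interior time. It follows that the optimal transfer from an absolutely continuous source is unique and of {\it Monge type}, that is, a non-anticipating function of the initial point and of the noise. It also follows that the optimal feedback equation has a unique strong solution from almost every point, and that every {\it stochastic Mather measure} is carried by such a solution. We also extend {\it Fathi's convergence theorem} to fully nonlinear degenerate Bellman equations with a controlled drift.
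\end{abstract}

\tableofcontents

\section{Introduction}

Bowles and Ghoussoub \cite{BG} introduced linear transfers in order to carry the theory of optimal transport, and the theory of Fathi and Mather, over to stochastic problems. Much of the part that rests on duality has been developed in that setting \cite{BG,Gh}: Kantorovich operators, critical constants, weak KAM solutions and minimal measures. The deterministic theory also has a geometric part. Minimizing curves do not cross, and their velocity is a Lipschitz function of their position. This is Mather's graph theorem \cite{Mat}. It turns a minimal measure on the base into a dynamical system, and it underlies the extension by Bernard and Buffoni \cite{BB} of Brenier's theorem \cite{Br} to Lagrangian costs.

The usual proofs either exchange pieces of two trajectories, or squeeze a potential between a forward and a backward Lax--Oleinik evolution. With noise, the exchange would have to be prepared before the trajectories are known to be close, and a stochastic transfer has in general only a backward Kantorovich operator. For non-degenerate noise, parabolic regularity replaces these arguments. In this paper we prove a graph theorem for noise of arbitrary, and possibly varying, rank.

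We work on $M=\R^d/\Z^d$. Functions on $M$ are identified with periodic functions, processes take their values in $\R^d$, and $X\sim\mu$ means that the projection of $X$ on $M$ has law $\mu$. Throughout, $\sigma:M\to\R^{d\times m}$ is an arbitrary $C^{1,1}$ map, and $L\in C^2(M\times\R^d)$ satisfies, for some $C_0>0$,
\begin{equation}\label{hyp}
C_0^{-1}I\le L_{vv}\le C_0I,\qquad |L_{xv}|\le C_0(1+|v|),\qquad |L_{xx}|\le C_0(1+|v|^2).
\end{equation}
This covers all Riemannian Lagrangians with magnetic and potential terms. We set $H(x,p)=\sup_v\{p\cdot v-L(x,v)\}$. The map $H_p(x,\cdot)$ is the inverse of $L_v(x,\cdot)$, and $H_p$ is Lipschitz on sets where $p$ is bounded.

\begin{defn}\rm A {\it basis} is a filtered probability space satisfying the usual conditions and carrying an $m$-dimensional Brownian motion $W$. A continuous adapted process $X$ on some basis is {\it admissible} on $[s,T]$ if
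\[
dX_t=b_t\,dt+\sigma(X_t)\,dW_t,\qquad b\ \hbox{progressive},\qquad \E\int_s^T|b_t|^2dt<\infty .
\]
The {\it stochastic transfer} and its {\it backward Kantorovich operator} are
\begin{align*}
\T_T(\mu,\nu)&=\inf\Big\{\E\int_0^TL(X_t,b_t)\,dt;\ X_0\sim\mu,\ X_T\sim\nu\Big\},\\
T^-_Tg(x)&=\sup\Big\{\E\Big[g(X_T)-\int_0^TL(X_t,b_t)\,dt\Big];\ X_0=x\Big\},
\end{align*}
where $X$ ranges over all admissible processes on all bases.
\end{defn}

For $\sigma=0$ this is the transport of Bernard and Buffoni, and for $\sigma=I$ it is that of Mikami and Thieullen \cite{MT}. These are Examples 7.5 and 9 of \cite{BG}.

A function $f$ on $M$ is {\it $K$-semiconvex} if $f+K|\cdot|^2/2$ is convex on $\R^d$. By periodicity it is then Lipschitz, with a constant depending only on $K$ and $d$. We write $\partial f$ for its subdifferential.

\begin{defn}\rm Let $u\in C([0,T]\times M)$ be $K$-semiconvex in $x$ for every $t$.
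\begin{enumerate}
\item $u$ is {\it dominated} if, for every $s$ and every admissible $X$ on $[s,T]$, the process $u(t,X_t)-\int_s^tL(X,b)$ is a supermartingale.
\item An admissible $X$ is {\it calibrated} by $u$ if this process is a martingale.
\item An admissible $X$ is a {\it characteristic} of $u$ if $b_t\in H_p(X_t,\partial u(t,X_t))$, $dt\otimes\pp$-a.e.
\item A measure $\mu\in\PP(M)$ is {\it regular} for a semiconvex function $f$ if
\[
\lim_{N\to\infty}\ \sup_{z\ne0}\ \mu\{x;\ f(x+z)+f(x-z)-2f(x)>N|z|^2\}=0 .
\]
\end{enumerate}
\end{defn}

By Alexandrov's theorem, absolutely continuous measures are regular, and so is $\delta_x$ for Lebesgue almost every $x$. We denote by $\nabla u$ an arbitrary Borel selection of $\partial u$. Every solution of the {\it feedback equation}
\begin{equation}\label{fb}
dX_t=H_p\big(X_t,\nabla u(t,X_t)\big)\,dt+\sigma(X_t)\,dW_t
\end{equation}
is a characteristic. In general the drift in (\ref{fb}) is discontinuous, the noise does not regularize it, and the law of $X_t$ is singular.

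In Section 2, we show that $T^-_tg$ is semiconvex with a constant independent of $g$. Section 3 contains the main results. Along a calibrated process $X$, the oscillation of $\partial u$ on the ball $B(X_t,r)$ is $O(r)$ in probability, uniformly in $r$ and in $t\ge s>0$ (Theorem \ref{graph}). Moreover, a characteristic that meets $X$ at a positive time coincides with $X$ (Theorem \ref{cross}).

The idea is as follows. For a given scale $r$, we run $2d$ copies of $X$, displaced by $O(r)$ in opposite pairs of directions. Their total expected loss is $O(r^2)$. By the maximal inequality, the second differences of $u$ around $X_t$ then stay $O(r^2)$ at all times, with high probability. Almost surely this holds at infinitely many dyadic scales, and a second trajectory needs a definite amount of time to cross each of them.

In Section 4, we deduce that optimal transfers from absolutely continuous measures are unique and of Monge type (Theorem \ref{monge}). We also obtain optimal controls adapted to the noise alone, from almost every point (Theorem \ref{control}). In Section 5, we prove that the iterates of the Kantorovich operator converge, even when the noise is controlled (Theorem \ref{fathi}), and we describe the Mather measures (Theorem \ref{mather}). Example 1 shows that the graph need not be Lipschitz in the classical sense.

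We now describe the closest earlier work. For non-degenerate noise, optimal transfers were studied in \cite{MT,DGKP} and Mather measures by Gomes \cite{Go}. In that case (\ref{fb}) is well posed by Veretennikov's theorem \cite{Ve}. For degenerate noise, one has existence of optimal controls in the weak formulation \cite{HL}, duality \cite{TT}, and existence of Mather measures \cite{MiT,IMT}. Comparing a solution with its translates against a Mather measure goes back to Evans and Gomes \cite{EG}, who obtained $L^2$ bounds on difference quotients of $\nabla u$; see also \cite{Go}. Theorem \ref{graph} is a maximal inequality of this type along trajectories.

Deducing uniqueness from a Lipschitz bound that holds only on average is in the spirit of Crippa and De Lellis \cite{CD}. The stochastic versions of that theory \cite{Fi,CJ} use bounds on the densities of solutions, which are not available here. When $H_p(x,p)=p$, the drift in (\ref{fb}) satisfies a one-sided Lipschitz condition. For such fields, Lions and Seeger \cite{LS} construct flows from Lebesgue almost every point, also in the presence of certain degenerate noises. For general $H$ there is no such condition, and Mather measures may be singular. To our knowledge, the results of Sections 3 and 4 and Theorem \ref{mather} are new for general $\sigma$. Earlier work on convergence is discussed in Section 5.

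\section{Stochastic transfers and their Kantorovich operators}

Unless stated otherwise, $C$ denotes a constant depending only on $\sigma$ and $L$. From (\ref{hyp}) we get $|v|^2/C-C\le L\le C(1+|v|^2)$, $|L_v|\le C(1+|v|)$, $|L_x|\le C(1+|v|^2)$, and
\begin{equation}\label{taylor}
|L(x+\xi,v+\beta)-L(x,v)-L_x\cdot\xi-L_v\cdot\beta|\le C\big((1+|v|^2)|\xi|^2+|\beta|^2\big).
\end{equation}
We use the following classical facts.

\begin{prop}\label{classic} Let $g\in C(M)$ and $T>0$.
\begin{enumerate}
\item The functions $T^-_tg$ are bounded and universally measurable, and $T^-_{t+s}g=T^-_tT^-_sg$. For every admissible $X$ on $[s,T]$, the process $T^-_{T-t}g(X_t)-\int_s^tL(X,b)$ is a supermartingale.
\item The supremum defining $T^-_Tg(x)$ is attained. So is the infimum defining $\T_T(\mu,\nu)$, when it is finite.
\item $\T_T$ is jointly convex and weak$^*$ lower semi-continuous, and
\[
\T_T(\mu,\nu)=\sup\Big\{\int g\,d\nu-\int T^-_Tg\,d\mu;\ g\in C(M)\Big\}.
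\]
\end{enumerate}
\end{prop}

Part (1) is the dynamic programming principle \cite{ET}. Parts (2) and (3) follow from the usual compactness argument \cite{HL,MT,TT}. Indeed, if $X_0\in[0,1]^d$ and the expected action is bounded, then the laws of $(X,W,\int_0^\cdot b)$ are tight and their limits are admissible. The action is lower semi-continuous because $L$ is convex in $v$. Convexity of $\T_T$ comes from mixing two processes with an $\F_0$-measurable coin. By conditioning and measurable selection, the Legendre transform of $\T_T(\mu,\cdot)$ is $g\mapsto\int T^-_Tg\,d\mu$. Thus $\T_T$ is a backward linear transfer.

\subsection{Variations of an admissible process}

Let $\Sigma_t(\zeta)$, $t\in[0,T]$, be a progressive random field with values in $\R^{d\times m}$ and columns $\Sigma^j$. Assume that $\Sigma_t(0)=0$, and that $D\Sigma_t$ is bounded and Lipschitz with the same constants as $D\sigma$. Let $(\alpha,\chi)$ be either $(1,0)$ or $(0,h^{-1}\one_{[0,h]})$, where $h\le T$. For $z\in\R^d$, define $Z^z$ and the matrix $J$ by
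\begin{align*}
dZ^z&=\chi z\,dt+\Sigma(Z^z)\,dW, & Z^z_0&=\alpha z,\\
dJ&=\chi I\,dt+\textstyle\sum_jD\Sigma^j(0)J\,dW^j, & J_0&=\alpha I .
\end{align*}

\begin{lem}\label{var} With constants depending only on $T$ and $\sigma$, we have
\[
\E\sup_t|Z^z_t|^4\le C|z|^4,\qquad \E\sup_t|J_t|^4\le C,\qquad \E\sup_t|Z^z_t-J_tz|^2\le C|z|^4 .
\]
Given $\eps>0$ and $s\in(0,T]$, there are $h\le s$ and $N$, depending only on $\eps,s,T,\sigma$, such that in the case $\alpha=0$,
\[
\pp\big(J_t\hbox{ is invertible and }|J_t^{-1}|\le N\hbox{ for all }t\in[s,T]\big)\ge1-\eps .
\]
In the case $\alpha=1$, this holds with $s=0$.
\end{lem}

\pf The process $R=Z^z-Jz$ starts from $0$ and has no drift, and its diffusion coefficient is bounded by $C(|R|+|Z^z|^2)$. The three estimates therefore follow from the inequalities of Burkholder--Davis--Gundy and Gronwall.

The fundamental matrix $\Phi$ of the homogeneous linear equation is invertible. Its inverse solves a linear equation with bounded coefficients, so $\E\sup|\Phi^{-1}|^2\le C$. If $\alpha=1$, then $J=\Phi$. If $\alpha=0$, then $\E|J_h-I|^2\le Ch$, and $J_t=\Phi_tJ_h$ for $t\ge h$, where $\Phi$ is started at time $h$. Choose first $h$, then $N$. \qed

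We can use the lemma to absorb a displacement in finite time. Let $X$ be admissible and let $\varphi_t=(s+h-t)/h$ on $[s,s+h]$, where $h\le1$. Apply the lemma on this interval with $\alpha=1$ and
\[
\Sigma_t(\zeta)=\varphi_t^{-1}\big(\sigma(X_t+\varphi_t\zeta)-\sigma(X_t)\big).
\]
Then
\begin{equation}\label{absorb}
Y^z=X+\varphi Z^z\ \hbox{ on }[s,s+h],\qquad Y^z=X\ \hbox{ afterwards},
\end{equation}
is admissible and starts from $X_s+z$. Its drift on $[s,s+h]$ is $b-Z^z/h$. The same construction applies to a bounded $\F_s$-measurable $z$.

\subsection{A priori estimates}

\begin{lem}\label{energy} For every $\delta\in(0,1]$ there is a constant $C_\delta$ with the following property. For all $g\in C(M)$, $x$, $T>\delta$ and $\eps>0$, there is an $\eps$-optimal process for $T^-_Tg(x)$ such that
\[
\E\Big(\int_I|b_t|^2dt\Big)^2\le C_\delta\quad\hbox{for every interval $I\subset[0,T-\delta]$ of length at most $1$.}
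\]
\end{lem}

\pf Let $X$ be $\eps'$-optimal. The process
\[
G_t=T^-_{T-t}g(X_t)-\E\Big[g(X_T)-\int_t^TL(X,b)\,\Big|\,\F_t\Big]
\]
is a non-negative supermartingale with $\E G_0\le\eps'$. Let $\tau$ be the infimum of the rational times at which $G>1$. Then $\pp(\tau<T)\le\eps'$. Replacing the drift by $0$ after $\tau$ lowers the payoff by at most $(2\|g\|_\infty+CT)\eps'$. For small $\eps'$, the modified process is therefore $\eps$-optimal. Its drift is $\tilde b_t=b_t\one_{\{t<\tau\}}$.

Fix a rational $t$, a time $t'$ with $t<t'\le\min(t+1,T-\delta)$, and an event $E\in\F_t$ of positive probability contained in $\{t<\tau\}$. By Proposition \ref{classic}(1), under $\pp(\cdot\,|E)$ no admissible process starting from $X_t$ improves on the original process $X$ by more than $1$. Set $e(s)=\E[\int_t^s|b|^2\,|\,E]$, and let $t'\le s<s+h\le t'+\delta$.

Consider the competitor that starts from $X_t$ and has zero drift on $[t,s]$. Write its position at time $s$ as $X_s+z+k$, with $z\in[0,1)^d$ and $k\in\Z^d$, and continue it by $Y^z+k$, where $Y^z$ is given by (\ref{absorb}). After time $s+h$ it agrees with $X$ in $M$. Comparing the actions on $[t,s+h]$ gives
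\[
e(s+h)\le C\big(e(s+h)-e(s)\big)+C/h .
\]
Hence $e(s)\le\gamma e(s+h)+C/h$ for a constant $\gamma<1$. Take $\rho\in(\gamma,1)$ and iterate along $s_j=t'+\delta(1-\rho^j)$. Since $e(T)<\infty$, we obtain $e(t')\le C/\delta$.

It follows that $\E[\int_t^{t'}|\tilde b|^2\,|\,\F_t]\le C/\delta$ for rational $t$, and then for all $t$ by monotone convergence. Finally,
\[
\E\Big(\int_t^{t'}|\tilde b|^2\Big)^2=2\,\E\int_t^{t'}|\tilde b_s|^2\,\E\Big[\int_s^{t'}|\tilde b|^2\,\Big|\,\F_s\Big]ds\le 2(C/\delta)^2 .
\]
\qed

\begin{prop}\label{reg} For every $\delta\in(0,1]$ there is $K_\delta$ such that, for all $g\in C(M)$ and $t\ge\delta$, the function $T^-_tg$ is $K_\delta$-semiconvex and
\[
\|T^-_{t+h}g-T^-_tg\|_\infty\le K_\delta\sqrt h\qquad\hbox{for }0\le h\le1 .
\]
\end{prop}

\pf Take the $\eps$-optimal process for $T^-_tg(x)$ given by Lemma \ref{energy} with $\delta/2$ in place of $\delta$. Define $Y^{\pm z}$ by (\ref{absorb}) on $[0,\delta/2]$. These processes end at the same point as $X$. By (\ref{taylor}), the sum of their expected actions exceeds twice that of $X$ by at most
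\[
C_\delta\,\E\Big[\sup\big(|Z^z+Z^{-z}|+|Z^z|^2+|Z^{-z}|^2\big)\int_0^{\delta/2}(1+|b|^2)\Big].
\]
By Lemmas \ref{var} and \ref{energy} and the Cauchy--Schwarz inequality, this is at most $K_\delta|z|^2$. Letting $\eps\to0$, we get
\[
T^-_tg(x+z)+T^-_tg(x-z)-2T^-_tg(x)\ge-K_\delta|z|^2 .
\]
A bounded function satisfying this for all $x$ and $z$ is $K_\delta$-semiconvex.

Now let $f$ be $\ell$-Lipschitz. The process with zero drift gives $T^-_hf\ge f-C(1+\ell)\sqrt h$. For any admissible process starting from $x$,
\[
\E\Big[f(X_h)-\int_0^hL\Big]\le f(x)+\E\int_0^h(\ell|b|-L)+C\ell\sqrt h\le f(x)+C(1+\ell^2)\sqrt h .
\]
Apply these bounds to $f=T^-_tg$ and increase $K_\delta$. \qed

\section{A graph theorem for calibrated processes}

In this section, $u$ is a dominated function on $[0,T]\times M$ that is $K$-semiconvex in $x$, and $X$ is calibrated by $u$ on $[0,T]$. Constants may now also depend on $K$ and $T$.

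\begin{lem}\label{drift} The process $X$ solves (\ref{fb}), for every Borel selection $\nabla u$. In particular, it is a characteristic and $|b|\le C$.
\end{lem}

\pf Set $p_t=\nabla u(t,X_t)$. Let $\xi$ be continuous and adapted with $|\xi|\le1$, and let $\eps\in(0,1]$. For $t\le T-h$, let $X+Z^t$ be the admissible process that starts from $X_t$ at time $t$ and has drift $b_s+\eps\xi_t$ on $[t,t+h]$. Then
\[
\E\sup_{s\le t+h}|Z^t_s|^2\le Ch^2,\qquad \E|Z^t_{t+h}-\eps h\xi_t|^2\le Ch^3 .
\]
By semiconvexity, then domination and calibration,
\begin{align*}
\eps h\,\E[p_{t+h}\cdot\xi_t]-Ch^{3/2}
&\le\E\big[u(t+h,X_{t+h}+Z^t_{t+h})-u(t+h,X_{t+h})\big]\\
&\le\E\int_t^{t+h}\big(L(X_s+Z^t_s,b_s+\eps\xi_t)-L(X_s,b_s)\big)\,ds\\
&\le\E\int_t^{t+h}\Big(\eps L_v(X_s,b_s)\cdot\xi_t+C\eps^2+C(1+|b_s|^2)\min(|Z^t_s|,1)\Big)ds .
\end{align*}
Divide by $\eps h$, integrate over $t\in[0,T-h]$, and let $h\to0$. The last term tends to $0$ by dominated convergence. Letting $\eps\to0$, we obtain
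\[
\E\int_0^T\big(p_t-L_v(X_t,b_t)\big)\cdot\xi_t\,dt\le0 .
\]
The same holds for $-\xi$. Bounded continuous adapted processes are dense among square integrable progressive processes, so $p=L_v(X,b)$ almost everywhere. \qed

For $r>0$ and a compact interval $I\subset[0,T]$, set
\[
\omega_t(r)={\rm diam}\bigcup_{|y-X_t|\le r}\partial u(t,y),\qquad \Lambda_I(r)=\frac1r\,\sup_{t\in I}\omega_t(r).
\]
Since $\partial u$ has a compact graph, $\Lambda_I(r)$ is an upper semi-continuous function of the path of $X$. It is therefore measurable.

\begin{thm}\label{graph} {\rm (Graph theorem)}
\begin{enumerate}
\item For every $s\in(0,T]$ and $\eps>0$ there is $\lambda$, depending only on $\eps,s,T,K,\sigma,L$, such that
\[
\pp\big(\Lambda_{[s,T]}(r)>\lambda\big)\le\eps\qquad\hbox{for all }r>0 .
\]
\item If the law of $X_0$ is regular for $u(0,\cdot)$, the same holds for $s=0$, with $\lambda$ depending also on this law and on $u(0,\cdot)$.
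\item Almost surely, $u(t,\cdot)$ is differentiable at $X_t$ for every $t\in(0,T]$. For each $t\in(0,T]$, the law of $X_t$ is regular for $u(t,\cdot)$.
\end{enumerate}
\end{thm}

When $\sigma=0$ and $X$ is a deterministic curve, part (1) with $\eps=1/2$ is Mather's Lipschitz estimate.\medskip

\pf We prove (1) and (2) together. Apply Lemma \ref{var} with
\[
\Sigma_t(\zeta)=\sigma(X_t+\zeta)-\sigma(X_t),
\]
taking $\alpha=0$ in case (1) and $\alpha=1$ in case (2). Fix $h$ and $N$ such that the event $\Omega_0=\{|J_t^{-1}|\le N\hbox{ on }[s,T]\}$ has probability at least $1-\eps/2$. The constants below may depend on $h$.

\smallskip\noindent{\it Step 1: A maximal inequality for second differences.} Write
\[
\Delta_t(\xi)=u(t,X_t+\xi)+u(t,X_t-\xi)-2u(t,X_t)\ \ge\ -K|\xi|^2 .
\]
We claim that the non-negative random variables
\[
Q(z)=|z|^{-2}\sup_{t\in[0,T]}\big(\Delta_t(J_tz)+K|J_tz|^2\big),\qquad z\ne0,
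\]
are bounded in probability, uniformly in $z$.

The process $X+Z^z$ is admissible, with drift $b+\chi z$. Hence
\[
A^z_t=u(t,X_t+Z^z_t)-\int_0^tL(X+Z^z,b+\chi z)
\]
is a continuous supermartingale. Since $A^0$ is a martingale, $D=A^z+A^{-z}-2A^0$ is a continuous supermartingale, with $D_0=\Delta_0(\alpha z)$. Set
\[
\Xi=\sup_t|D_t-\Delta_t(J_tz)|+K\sup_t|J_tz|^2 .
\]
The function $u$ is Lipschitz in $x$ and $b$ is bounded. In the sum of the two actions, the terms $\pm L_v\cdot\chi z$ cancel. So (\ref{taylor}) gives
\[
\Xi\le C|z|^2+C\sup_t\Big(|Z^z_t-J_tz|+|Z^{-z}_t+J_tz|+|Z^z_t|^2+|Z_t^{-z}|^2+|J_tz|^2\Big),
\]
and $\E\,\Xi\le C|z|^2$ by Lemma \ref{var}. Note that $D_t\ge-\Xi$ for all $t$, and that $|z|^2Q(z)\le\sup_tD_t+\Xi$.

Let $N'\ge0$ and $G=\{D_0\le N'|z|^2\}\in\F_0$. Stopping $D$ when it first reaches $[\theta|z|^2,\infty)$, we get
\[
\theta|z|^2\,\pp\big(G,\ \sup_tD_t\ge\theta|z|^2\big)\le\E[\one_GD_0]+\E\,\Xi .
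\]
Therefore
\[
\pp\big(Q(z)>2\theta\big)\le\pp(G^c)+(N'+C)/\theta .
\]
In case (1) we have $D_0=0$, and we take $N'=0$. In case (2), regularity says that $\pp(G^c)\to0$ as $N'\to\infty$, uniformly in $z$. This proves the claim.

\smallskip\noindent{\it Step 2: From $d$ directions to a ball.} Let $z_i=2\sqrt d\,Nr\,e_i$, where $(e_i)$ is the standard basis of $\R^d$, and let $Q=\max_iQ(z_i)$. Fix a point of $\Omega_0$, a time $t\in[s,T]$ and $q\in\partial u(t,X_t)$. The function
\[
w(\xi)=u(t,X_t+\xi)-u(t,X_t)-q\cdot\xi+K|\xi|^2/2
\]
is convex and non-negative. Moreover,
\[
w(J_tz_i)+w(-J_tz_i)=\Delta_t(J_tz_i)+K|J_tz_i|^2\le4dN^2r^2Q .
\]
If $|\xi|\le2r$, then $J_t^{-1}\xi$ has $\ell^1$-norm at most $2\sqrt d\,Nr$. So $\xi$ lies in the convex hull of the vectors $\pm J_tz_i$, and $0\le w(\xi)\le4dN^2r^2Q$. The subgradients of $w$ on the closed ball of radius $r$ are thus bounded by $4dN^2rQ$. If $q'\in\partial u(t,X_t+\xi)$, then $q'-q+K\xi\in\partial w(\xi)$. We conclude that
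\[
\Lambda_{[s,T]}(r)\le2K+8dN^2Q\qquad\hbox{on }\Omega_0 .
\]
Together with Step 1, this proves (1) and (2).

\smallskip\noindent{\it Step 3: Proof of (3).} If a sequence $\Theta_n\ge0$ is bounded in probability, then
\begin{equation}\label{fatou}
\liminf_n\Theta_n<\infty\quad\hbox{almost surely,}
\end{equation}
because $\pp(\liminf\Theta_n>\lambda)\le\liminf\pp(\Theta_n>\lambda)$. Applied to $\Lambda_{[s,T]}(2^{-n})$, this shows that $\partial u(t,X_t)$ is a singleton for all $t\in[s,T]$. Regularity follows from (1) and the inequality $\Delta_t(z)\le|z|\,\omega_t(|z|)$. \qed

\begin{thm}\label{cross} {\rm (Non-crossing)} Let $X'$ be any characteristic of $u$ on the same basis as $X$. Almost surely, if $X_t=X'_t$ for some $t\in(0,T]$, then $X=X'$ on all of $[0,T]$. If the law of $X_0$ is regular for $u(0,\cdot)$, then $t=0$ is also allowed.
\end{thm}

\pf Let $I=[s,T]$, where $s>0$, or $s=0$ in the regular case. Let $R=X'-X$. By continuity, it suffices to show that almost surely $R$ vanishes either everywhere or nowhere on $I$. Set $r_n=2^{-n}$ and
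\[
N^n_t=\frac1{r_n}\int_0^t\one_{\{|R|\le r_n\}}\big(\sigma(X')-\sigma(X)\big)\,dW .
\]
The integrands, including the factor $1/r_n$, are bounded uniformly in $n$. By Kolmogorov's criterion, the H\"older seminorms $[N^n]_{1/3}$ on $[0,T]$ are bounded in $L^1$. By Theorem \ref{graph} and (\ref{fatou}), the sequence
\[
\Theta_n=1+\Lambda_I(r_n)+[N^n]_{1/3}
\]
has a finite lower limit almost surely.

A continuous martingale is constant on every interval on which its bracket is constant. So, outside a single null set, the martingale part of $R$ has the same increments as $r_nN^n$ on every interval where $|R|\le r_n$. On such an interval contained in $I$, the drifts satisfy $|b'-b|\le Cr_n(1+\Lambda_I(r_n))$, because both processes are characteristics. If this interval is $[t_1,t_2]$, with length $\ell$, then
\begin{equation}\label{speed}
|R_{t_2}-R_{t_1}|\le Cr_n\Theta_n(\ell+\ell^{1/3}).
\end{equation}

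Suppose that $R$ vanishes somewhere on $I$, but not everywhere. For each large $n$, there is then a subinterval of $I$ at whose endpoints $|R|$ takes the values $r_n/2$ and $r_n$, and in whose interior $r_n/2<|R|<r_n$. These interiors are disjoint, so their lengths $\ell_n$ tend to $0$. By (\ref{speed}), $1/2\le C\Theta_n(\ell_n+\ell_n^{1/3})$. Hence $\Theta_n\to\infty$, which has probability zero. \qed

\begin{cor}\label{strong} Suppose that $X_0\sim\mu$, where $\mu$ is regular for $u(0,\cdot)$. Then, on every basis and for every $\F_0$-measurable $\xi\sim\mu$, there is exactly one characteristic starting from $\xi$. It solves (\ref{fb}), is calibrated, and is adapted to the completed filtration of $(\xi,W)$. It is a Markov process, and its projection on $M$ has the same law as that of $X$.
\end{cor}

\pf By periodicity, we may assume that all initial points lie in $[0,1)^d$. We use the construction of Yamada and Watanabe \cite{YW}; see also \cite[Section 5.3.D]{KS}. Take two copies of $X$ that share $(X_0,W)$ and are conditionally independent given $(X_0,W)$. In their joint filtration, $W$ is a Brownian motion and both copies solve (\ref{fb}).

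A supermartingale with constant expectation is a martingale. So, for a solution of (\ref{fb}), being calibrated is a property of its law. Both copies are thus calibrated, and they coincide by Theorem \ref{cross}. Hence $X=\Psi(X_0,W)$ for a measurable non-anticipating map $\Psi$. On any basis, $\Psi(\xi,W)$ is a calibrated solution of (\ref{fb}). By Theorem \ref{cross}, it is the only characteristic starting from $\xi$.

By Theorem \ref{graph}(3), the same argument applies on $[s,T]$ for each $s>0$. The path after time $s$ is therefore a function of $X_s$ and of the increments of $W$ after $s$. This gives the Markov property. \qed

\section{Optimal transfers are of Monge type}

Optimal processes are produced by compactness, so they might use more randomness than the initial point and the noise. The next result says that they do not when the source is absolutely continuous. For $\sigma=0$, it gives the optimal map of \cite{BB}. Nothing is assumed on the target beyond finiteness of the cost, and the dual problem need not be attained.

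\begin{thm}\label{monge} Let $\mu,\nu\in\PP(M)$ satisfy $\T_T(\mu,\nu)<\infty$. There is a function $u$ on $[0,T)\times M$, dominated on $[0,T']$ for every $T'<T$, with the following properties.
\begin{enumerate}
\item Every optimal process solves (\ref{fb}). Almost surely, if two optimal processes on the same basis meet in $M$ at some time in $(0,T)$, then they coincide in $M$ at all times.
\item Suppose that $\mu$ is absolutely continuous. On every basis and for every $\F_0$-measurable $\xi\sim\mu$, equation (\ref{fb}) has a unique solution starting from $\xi$. It extends continuously to $t=T$ and is the only optimal process starting from $\xi$. It is Markov, and it is a non-anticipating function of $(\xi,W)$. In particular, the optimal law on paths in $M$ is unique.
\end{enumerate}
\end{thm}

\pf Let $(g_n)$ be a maximizing sequence in Proposition \ref{classic}(3), normalized by $T^-_Tg_n(0)=0$. Set $u_n(t,x)=T^-_{T-t}g_n(x)$. By Proposition \ref{reg}, a subsequence converges locally uniformly on $[0,T)\times M$. Its limit $u$ is dominated on each $[0,T']$, since semiconvexity bounds and the supermartingale property pass to uniform limits.

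Let $X$ be optimal. The process $A^n_t=u_n(t,X_t)-\int_0^tL(X,b)$ is a supermartingale on $[0,T]$. Hence
\[
0\le\E[A^n_0-A^n_{T'}]\le\E[A^n_0-A^n_T]=\int T^-_Tg_n\,d\mu-\int g_n\,d\nu+\T_T(\mu,\nu)\longrightarrow0 .
\]
So $X$ is calibrated by $u$ on $[0,T']$. Part (1) follows from Lemma \ref{drift} and from Theorem \ref{cross}, applied to the countably many integer translates of the second process.

If $\mu$ is absolutely continuous, it is regular for $u(0,\cdot)$. An optimal process exists by Proposition \ref{classic}(2), and we apply Corollary \ref{strong} to it on each $[0,T']$. The resulting solutions are consistent by uniqueness. They define a process on $[0,T)$ with the same law, modulo an integer translation, as the optimal one. This process therefore extends to $T$ and is optimal. \qed

\begin{thm}\label{control} Let $g\in C(M)$ and $u(t,x)=T^-_{T-t}g(x)$. For Lebesgue almost every $x$, and on every basis, equation (\ref{fb}) has a unique solution starting from $x$. This solution is adapted to the Brownian filtration and is the only optimal process for $T^-_Tg(x)$.

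For an arbitrary $x$ and any $s\in(0,T)$, every optimal process is, after time $s$, a non-anticipating function of $X_s$ and of the increments of $W$ after $s$.
\end{thm}

\pf By Propositions \ref{classic} and \ref{reg}, $u$ is dominated on $[0,T']$ for every $T'<T$. Optimal processes exist and are calibrated by $u$. If $u(0,\cdot)$ is twice differentiable at $x$ in the sense of Alexandrov, then $\delta_x$ is regular. We conclude by Corollary \ref{strong}, as in the previous proof. For the last statement, apply the corollary from time $s$, using Theorem \ref{graph}(3). \qed

\section{Effective Kantorovich operators and stochastic Mather measures}

\subsection{Convergence of the iterates}

In \cite{BG}, the effective Kantorovich operator is built from an upper limit of iterates. For the present transfers, the iterates converge. This is due to Fathi \cite{Fa} when $\sigma=0$, and to Cagnetti, Gomes, Mitake and Tran \cite{CGMT} for degenerate equations whose second order term is linear. Ley and Nguyen \cite{LN} treat certain fully nonlinear equations, under assumptions on the set where the diffusion degenerates. The estimates of Section 2 give a short proof that needs no such assumption. It uses changes of time, as in Fathi's proof and in Krylov's estimates for value functions \cite{Kr}, together with a feedback that corrects the resulting error in the noise.

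In this subsection only, we allow a second progressive control $a_t$, with values in a compact metric space. The coefficients $\sigma(x,a)$ and $L(x,v,a)$ are continuous and satisfy our assumptions uniformly in $a$. Then $w(t,x)=T^-_tg(x)$ is the value function associated with the Bellman equation
\[
\partial_tw=\sup_a\Big\{\tfrac12{\rm tr}\big(\sigma\sigma^{\top}(x,a)D^2w\big)+H(x,Dw,a)\Big\}.
\]
Proposition \ref{classic}(1) still holds \cite{ET}. Lemma \ref{energy} and Proposition \ref{reg} hold with the same proofs: they use only $\eps$-optimal processes, and each competitor can keep the control $a$ of the process it is compared with.

\begin{thm}\label{fathi} There are $c\in\R$ and $C>0$ such that, for every $g\in C(M)$,
\begin{equation}\label{rate}
\|T^-_{t+h}g-T^-_tg+ch\|_\infty\le Ch/\sqrt t\qquad\hbox{for }t\ge5,\ h\ge0 .
\end{equation}
As $t\to\infty$, the functions $T^-_tg+ct$ converge uniformly to a function $u=T^-_\infty g$ that is a {\it weak KAM solution}, that is, $T^-_tu+ct=u$ for all $t\ge0$.
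\end{thm}

\pf The function $t\mapsto\max T^-_t0$ is subadditive, and $t\mapsto\min T^-_t0$ is superadditive. Their difference is bounded by Proposition \ref{reg}. As in \cite{BB,BG}, it follows that $\|T^-_t0+ct\|_\infty\le C$ for some $c$ and all $t$. Fix $x$, and set $f=T^-_1g$ and $\psi(t)=T^-_tf(x)+ct$. The function $f$ is $K_1$-semiconvex, so $\psi$ is continuous and has oscillation at most $C$. We claim that
\begin{equation}\label{timeconvex}
\psi(t+h)+\psi(t-h)-2\psi(t)\ge-Ch^2/t\qquad\hbox{for }t\ge1,\ 0<h\le t/2 .
\end{equation}

Take the $\eps$-optimal process $X$ for $T^-_{t+1}g(x)$ given by Lemma \ref{energy} with $\delta=1$. On $[0,t]$, it is $\eps$-optimal for $T^-_tf(x)$. Let $\eta=h/t$, and define $Z^\pm$ by $Z^\pm_0=0$ and
\[
dZ^\pm=-kZ^\pm ds+\big(\sqrt{1\pm\eta}\;\sigma(X+Z^\pm,a)-\sigma(X,a)\big)\,dW .
\]
The diffusion coefficient of $Z^\pm$ is bounded by $C(\eta+|Z^\pm|)$. That of $S=Z^++Z^-$ is bounded by $CU$, where
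\[
U=|S|+|Z^+|^2+|Z^-|^2+\eta^2 .
\]
Fix $k$ large, depending only on $\sigma$. It\^o's formula then gives $\E|Z^\pm_s|^4\le C\eta^4$ and $\E|S_s|^2\le C\eta^4$, uniformly in $s$. By the Burkholder--Davis--Gundy inequality, $\E\sup_IU^2\le C\eta^4$ on every interval $I$ of length at most $1$.

The process $s\mapsto(X+Z^\pm)_{s/(1\pm\eta)}$ is admissible on $[0,t\pm h]$, for the Brownian motion $\sqrt{1\pm\eta}\,W_{s/(1\pm\eta)}$. Its action is
\[
\int_0^t(1\pm\eta)\,L\Big(X+Z^\pm,\frac{b-kZ^\pm}{1\pm\eta},a\Big)\,ds .
\]
Expand both integrands around $(X,b)$ by (\ref{taylor}). Their sum is at most
\[
2L+L_x\cdot\big(S+\eta(Z^+-Z^-)\big)-kL_v\cdot S+C(1+|b|^2)U\le2L+C(1+|b|^2)U .
\]
Cover $[0,t]$ by at most $2t$ intervals of length at most $1$. By Lemma \ref{energy} and the Cauchy--Schwarz inequality, $\E\int_0^t(1+|b|^2)U\le C\eta^2t$. At the terminal time,
\[
f(X_t+Z^+_t)+f(X_t+Z^-_t)-2f(X_t)\ge-CU_t .
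\]
Adding these estimates and letting $\eps\to0$ proves (\ref{timeconvex}).

For $t\ge4$, the function $\psi$ is thus $(C/t)$-semiconvex on $[t-\sqrt t,t+\sqrt t]$. Since its oscillation is bounded, its one-sided derivatives at $t$ are bounded by $C/\sqrt t$. This gives (\ref{rate}).

The family $(T^-_tg+ct)_{t\ge1}$ is bounded and equicontinuous. By (\ref{rate}), any of its limit points $u$ as $t\to\infty$ is a weak KAM solution. The operators $T^-_t$ are non-expansive, so $\|T^-_tg+ct-u\|_\infty$ is non-increasing in $t$. It therefore tends to $0$. \qed

\subsection{The structure of Mather measures}

We return to coefficients without a second control. Following \cite{BG}, we call a minimizer of $\mu\mapsto\T_1(\mu,\mu)$ a {\it Mather measure}.

\begin{thm}\label{mather} We have $\min_\mu\T_1(\mu,\mu)=c$. Let $\mu$ be a Mather measure and $u$ a weak KAM solution.
\begin{enumerate}
\item The function $u$ is differentiable $\mu$-a.e., and any two weak KAM solutions have the same gradient $\mu$-a.e. For every $\eps>0$ there is $\lambda$, depending only on $\eps,\sigma,L$, such that
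\[
\mu\Big\{x;\ {\rm diam}\bigcup_{|y-x|\le r}\partial u(y)>\lambda r\Big\}\le\eps\qquad\hbox{for all }r>0 .
\]
\item On every basis and for every $\F_0$-measurable $\xi\sim\mu$, the equation
\[
dX_t=H_p\big(X_t,\nabla u(X_t)\big)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=\xi,
\]
has a unique solution on $[0,\infty)$. It is Markov, is adapted to $(\xi,W)$, and satisfies $X_n\sim\mu$ for all integers $n\ge0$. On $[0,1]$, it is the only optimal process for $\T_1(\mu,\mu)$ starting from $\xi$.
\item Two such solutions on the same basis, associated with any two Mather measures, almost surely either coincide or never meet.
\end{enumerate}
\end{thm}

\pf Taking $g=u$ in Proposition \ref{classic}(3) gives $\T_1(\mu,\mu)\ge c$ for every $\mu$. Conversely, let $\mu_0,\dots,\mu_n$ be the laws at integer times of an optimal process for $T^-_nu(x)$. Then
\[
\sum_{i<n}\T_1(\mu_i,\mu_{i+1})\le nc+2\|u\|_\infty .
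\]
By convexity and lower semi-continuity, any limit point $\mu$ of the averages $\frac1n\sum_{i<n}\mu_i$ satisfies $\T_1(\mu,\mu)\le c$.

The function $u=T^-_1u+c$ is $K_1$-semiconvex, and $u(x)+ct$ is dominated on every time interval. Let $X$ be optimal for $\T_1(\mu,\mu)$, where $\mu$ is a Mather measure. Then
\[
\E\Big[u(X_1)+c-u(X_0)-\int_0^1L\Big]=0,
\]
so $X$ is calibrated. Since $X_1\sim\mu$, Theorem \ref{graph} at time $1$ gives the differentiability and the estimate in (1). It also shows that $\mu$ is regular for $u$.

If $u'$ is another weak KAM solution, then $\nabla u(X_t)=L_v(X_t,b_t)=\nabla u'(X_t)$ for almost every $t$, by Lemma \ref{drift}. Both gradients are continuous in $t\in(0,1]$, by Theorem \ref{graph}(3) and semiconvexity. So they agree at $t=1$, which completes (1).

As $\mu$ is regular, Corollary \ref{strong} applies on $[0,1]$, and then successively on each $[n,n+1]$. This proves (2). Part (3) follows from Theorem \ref{cross}. \qed

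\noindent{\it Example 1: A Mather measure whose graph is not Lipschitz}

Let $d=m=1$ and $\sigma(x)=\sin^2(\pi x)$. Let $u$ be periodic, smooth away from the integers, and equal to $|x|$ near $0$. The function $V=\frac12u'^2+\frac12\sigma^2u''$ equals $\frac12$ near $0$, so it extends smoothly to $M$. Take $L(x,v)=\frac12v^2+V(x)$.

The mollifications of $u$ satisfy $\frac12u_\eps'^2+\frac12\sigma^2u_\eps''\le V+o(1)$ uniformly. It\^o's formula then gives $T^-_tu\le u$. Now consider the diffusion $dX=u'(X)\,dt+\sigma(X)\,dW$ on $(0,1)$, and set $\Phi(x)=\int_{1/2}^x2u'/\sigma^2$. The scale density $e^{-\Phi}$ is not integrable at either endpoint, while the speed density $\sigma^{-2}e^{\Phi}$ is integrable. So $X$ never leaves $(0,1)$, and it has an invariant probability $\mu$ with a positive density.

By It\^o's formula, $X$ is calibrated by $u$. Hence $u$ is a weak KAM solution, $c=0$, and $\mu$ is a Mather measure with full support. The optimal drift $u'$ jumps at $0$, so it is not Lipschitz on any set of full $\mu$-measure. Thus Theorem \ref{mather}(1) fails for $\eps=0$, even for smooth data.

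\begin{rmk}\rm We have worked on the torus, and we have used the fact that the drift is controlled in all directions. Theorem \ref{control} leaves out a null set of initial points. Uniqueness can fail there already for $\sigma=0$. We do not know whether at least one optimal process adapted to the Brownian filtration always exists from these points.
\end{rmk}

\end{document}
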